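\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Qop}{\mathcal Q}
\newcommand{\Fop}{\mathcal F}
\newcommand{\Dop}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Kop}{\mathcal K}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\epsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[THE RANGE OF NONCONVEX SUBLEVEL SETS]
{THE RANGE OF NONCONVEX SUBLEVEL SETS FOR THE\\
TRANSLATING MEAN CURVATURE EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(u\) be the zero-Dirichlet solution of the translating mean curvature
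equation on a convex domain. We construct planar domains of arbitrarily
large depth on which all levels between \(\min u+h_1\) and \(0\) are
nonconvex, with \(h_1\) an absolute constant, and smooth examples in every
dimension. In the plane this range is optimal up to the constant: all
levels below \(\min u+h_0\) are convex on every convex domain. The proof
shows that sectors are extremal among convex planar domains. We also find
the sharp limiting slope at which a deep level curve can lose convexity.
It is given by the Hastings--McLeod solution of the second Painlev\'e
equation.
\end{abstract}

\maketitle

\section{Introduction}

Translating solutions of mean curvature flow appear as blow-up limits at
type~II singularities of mean-convex flows, and convexity is central to
their classification. Complete examples can be obtained as limits of
solutions of the Dirichlet problem
\begin{equation}\label{eq:problem}
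 \operatorname{div}\!\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)
 =\frac1{\sqrt{1+|Du|^2}}\quad\text{in }\Om,
 \qquad u=0\quad\text{on }\partial\Om.
\end{equation}
On a bounded convex domain \(\Om\subset\R^n\), \(n\geq2\), this problem has
a unique solution \(u=u_\Om\), and \(u<0\) in \(\Om\). Wang
\cite[p.~1189]{Wang2011} raised the question whether \(\log(-u)\) is
concave. This would make every sublevel set \(\{u<c\}\) convex.

For the torsion problem, the square root of the solution is concave
\cite{ML,Kennington}. For constant mean curvature graphs, Sakaguchi
\cite{Sakaguchi} proved convexity of the level curves when the curvature is
small, and Wang \cite{Wang2014} found a counterexample in general.
Semilinear counterexamples are due to Hamel, Nadirashvili and Sire
\cite{HNS} and to Zhang \cite{Zhang}; see also the survey \cite{Survey}.
For \eqref{eq:problem} on a strictly convex planar domain, the critical
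point is known to be unique and nondegenerate \cite{EL}.

The closest earlier work is that of Li, Liu, Ma and Qiu \cite{LLMQ}, who
answered Wang's question in the negative. They constructed a smooth
uniformly convex planar domain on which \(\{u<-\log2\}\) is not convex.
Their domain is a long channel of half-width about \(\pi/2-q\), and
\(\min u=\log q+O(1)\). They obtain an interval of nonconvex levels of
length comparable to \(q^{3/2}\), with a midpoint defect of the same order.
Our main result determines how large the range of nonconvex levels can be.

\begin{theorem}\label{thm:main}
There are absolute constants \(0<h_0<h_1\) and \(\delta_0>0\) with the
following properties.
\begin{enumerate}
\item[(i)] For every \(D>h_1\) there is a rhombus \(\Om\subset\R^2\) with
\(\min u=-D\) on which \(\{u<c\}\) is nonconvex for every
\(c\in[\min u+h_1,0)\). More precisely, for each such \(c\) there are
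\(P_\pm\in\Om\) with
\begin{equation}\label{eq:defect}
 u(P_\pm)\leq c-\delta_0\min\{1,|c|\},\qquad
 u\Bigl(\frac{P_++P_-}2\Bigr)\geq c+\delta_0\min\{1,|c|\}.
\end{equation}
For every \(n\geq2\) and \(\varepsilon>0\) there is also a smooth bounded
uniformly convex domain in \(\R^n\) with \(\min u=-D\) on which
\eqref{eq:defect} holds for every \(c\in[\min u+h_1,-\varepsilon]\).
\item[(ii)] On every bounded convex domain \(\Om\subset\R^2\), the set
\(\{u<c\}\) is convex for every \(c\leq\min u+h_0\).
\end{enumerate}
\end{theorem}

Part (i) contains the theorem of \cite{LLMQ}. Part (ii) shows that, in the
plane, the range in (i) is optimal up to the value of the constant. The
number \(\varepsilon\) cannot be removed, since the levels near \(0\) are
convex on a smooth uniformly convex domain.

Part (ii) rests on a reduction to a one-parameter family of domains. By a
\emph{sector solution} we mean the solution of \eqref{eq:problem} on an
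infinite sector of opening less than \(\pi\), obtained as a limit of
solutions on triangles. By a \emph{strip solution} we mean a rigid motion
of \(\log(\cos\gamma/\cos y)\) on \(\{|y|<\gamma\}\), where
\(\gamma<\pi/2\).

\begin{theorem}\label{thm:sector}
Let \(\Om\subset\R^2\) be bounded and convex, and let \(X\in\Om\). Then
\(D^2u(X)\) is a convex combination of Hessians \(D^2v(X)\) of sector and
strip solutions \(v\) satisfying \(v(X)=u(X)\) and \(Dv(X)=Du(X)\).
\end{theorem}

Consequently, a closed pointwise condition on \((u,Du,D^2u)\) that is convex
in \(D^2u\) holds on all convex planar domains if and only if it holds on
all sectors and strips. This leads to a sharp constant. Put
\[
 \Kop[u]=u_{xx}u_y^2-2u_{xy}u_xu_y+u_{yy}u_x^2,
\]
which is \(|Du|^3\) times the curvature of the level curve. Hastings and
McLeod \cite{HM} proved that the problem
\begin{equation}\label{eq:PII}
 Y''=sY+2Y^3\ \text{ on }\R,\qquad Y(+\infty)=0,\qquad
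 Y(s)\sim\sqrt{-s/2}\ \text{ as }s\to-\infty
\end{equation}
has a unique solution, and that \(Y>0>Y'\).

\begin{theorem}\label{thm:slope}
Let \(p(d)\) be the infimum of \(|Du_\Om(X)|\) over all bounded convex
\(\Om\subset\R^2\) and all \(X\in\Om\) with \(u_\Om(X)=-d\) and
\(\Kop[u_\Om](X)<0\). Then
\[
 \lim_{d\to\infty}p(d)=p_*
 :=\left(\sup_{\R}\frac{-(Y^2)''}{4(Y')^2}\right)^{-1/2}\in(0,\infty).
\]
\end{theorem}

We do not determine the best values of \(h_0\) and \(h_1\). In dimensions
\(n\geq3\) we prove the analogue of Theorem~\ref{thm:main}(ii) only when
\(|\min u|\) is small.

The use of a near-critical channel and of a three-point test comes from
\cite{LLMQ}, which follows \cite{Wang2014}. We replace the corrector of
\cite{LLMQ} by separable barriers, which work on a shorter scale where the
defect is of order one. Theorem~\ref{thm:sector} is proved by counting
nodal domains. This method goes back to Rad\'o. It was used with cylinders
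in \cite{CH,Sakaguchi}, and for Scherk-like translators in \cite{HMW}. Here
it is combined with a winding number.

Section~\ref{sec:operator} collects basic identities and treats shallow
solutions. Section~\ref{sec:rhombus} constructs the counterexamples.
Section~\ref{sec:sector} studies sector solutions, and
Section~\ref{sec:comparison} proves Theorem~\ref{thm:sector}.
Section~\ref{sec:core} completes the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:limit} proves Theorem~\ref{thm:slope}.

\section{The operator and shallow solutions}\label{sec:operator}

In this section we fix notation and prove convexity when \(|\min u|\) is
small. The constant \(C\) may change from line to line, and \(a\asymp b\)
means \(C^{-1}b\leq a\leq Cb\).

\subsection{The operator and the graph}

The equation is \(\Qop[u]:=\Delta u-u_iu_ju_{ij}/(1+|Du|^2)=1\). In the
plane, \(\Qop[u]-1\) has the sign of
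\[
 \Fop[u]=(1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}-1-|Du|^2.
\]
If \(\Qop[u]\geq\Qop[v]\) in a bounded domain and \(u\leq v\) on its
boundary, then \(u\leq v\). We write \(g(y)=-\log\cos y\) for the grim
reaper.

On the graph \(\Sigma\) of a solution, let \(z\) be the height, and put
\[
 H=(1+|Du|^2)^{-1/2},\qquad\omega=\nabla z,\qquad B=\II/H,
\]
where \(\II\) is the second fundamental form. In graph coordinates
\(B_{ij}=u_{ij}\). We have
\[
 \operatorname{tr}B=1,\qquad|\omega|^2=1-H^2,\qquad\nabla\log H=-B\omega.
\]
With \(\Lop=\Delta_\Sigma+\nabla_\omega\), the standard identities for
translators are \(\Lop z=1\), \(\Lop x_i=0\), and
\((\Lop+|\II|^2)T=0\) when \(T\) is \(\II\) or a component of the unit
normal; see \cite{SX}. Hence the operator
\(\Dop=\Lop+2\nabla_{\nabla\log H}\) satisfies
\begin{equation}\label{eq:identities}
 \Dop B=0,\quad\Dop u_i=0,\quad\Dop x_i=-2B(\omega,\nabla x_i),\quad
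 \Dop\log H=|B\omega|^2-H^2|B|^2.
\end{equation}

On a smooth uniformly convex domain, \eqref{eq:problem} has a solution in
\(C^\infty(\overline\Om)\) \cite{Serrin,Lopez}. It obeys the following
estimate of Payne--Philippin type \cite{PP}.

\begin{lemma}\label{lem:gradient}
One has \(1+|Du|^2\leq e^{2(u-\min u)}\).
\end{lemma}

\begin{proof}
Let \(\beta>1\) and \(P=\beta z+\log H\). On the boundary, with \(\nu\) the
outward conormal, convexity gives \(B(\nu,\nu)\leq1\). Thus
\(\partial_\nu P=|\omega|(\beta-B(\nu,\nu))>0\). At an interior critical
point of \(P\) with \(\omega\neq0\) we have \(B\omega=\beta\omega\), so
\[
 \Lop P=\beta-H^2|B|^2-|B\omega|^2\leq\beta-\beta^2<0.
\]
Hence \(P\) attains its minimum where \(\omega=0\). Let \(\beta\downarrow1\).
\end{proof}

By approximation, existence and Lemma~\ref{lem:gradient} extend to all
bounded convex domains. The function \(u_\Om\), extended by zero, depends
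continuously on \(\Om\) and decreases as \(\Om\) increases.

We also use the following \emph{exhaustion property}. Let \(\Om'\) be a
bounded convex planar domain or an interval of length less than \(\pi\). If
bounded convex domains \(\Om_j\) increase to \(\Om'\times\R^k\), then
\(u_{\Om_j}\) decreases to \(u_{\Om'}\). Indeed, the limit lies between
\(u_{\Om'}\) and \(0\). It does not depend on the exhaustion, so it is
invariant under translations of \(\R^k\) and solves \eqref{eq:problem} in
\(\Om'\).

\subsection{Shallow solutions}

The next proof combines the envelope method of \cite{ALL} with weights in
the manner of \cite{Kennington}.

\begin{proposition}\label{prop:shallow}
Let \(\Om\subset\R^n\) be bounded and convex, and let
\(h_s=\frac12\log\frac{36}{35}\). If \(\min u\geq-h_s\), then
\((-u)^{2/5}\) is concave.
\end{proposition}

\begin{proof}
We may assume that \(\Om\) is smooth and uniformly convex. By
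Lemma~\ref{lem:gradient}, \(|Du|^2\leq1/35\). For a positive function \(t\),
put \(p=Dt\), \(A=-D^2t\) and \(N=\frac{25}4t^3|p|^2=|D(t^{5/2})|^2\). In an
orthonormal frame with \(e_n\) parallel to \(p\), the quantity
\(\Qop[-t^{5/2}]-1\) is a positive multiple of
\[
 \frac52\sum_{j=1}^n\frac{tA_{jj}}{Z_j}-1,\qquad
 Z_1=\dots=Z_{n-1}=t^{-1/2}+\frac{15|p|^2}{4(1+N)},\quad Z_n=(1+N)Z_1.
\]
For fixed \(p\), differentiation with respect to \(1/t\) gives
\[
 Z_n''=\tfrac14t^{3/2}(35N-1),\qquad
 \bigl((1+N)^{-1}\bigr)''=6t^2N(N-2)(1+N)^{-3}.
\]
Thus each \(Z_j^{-1/2}\) is convex in \(1/t\) on the interval where
\(N\leq1/35\).

Let \(t=(-u)^{2/5}\), and let \(\bar t\) be its concave envelope. For
\(\mu>1\), the function \(u_\mu(X)=\mu^{-1}u_{\mu\Om}(\mu X)\) solves
\(\Qop[u_\mu]=\mu\) in \(\Om\). Suppose that \(u_\mu+\bar t^{5/2}\) has a
positive maximum \(b\), necessarily at an interior point \(X_0\). Then
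\(\varphi=(b-u_\mu)^{2/5}\) touches \(\bar t\) from above at \(X_0\).

Write \(X_0=\sum\theta_iX_i\) and \(\bar t(X_0)=\sum\theta_it_i\) as convex
combinations, where \(t_i=t(X_i)\). The points \(X_i\) are interior, because
\(t\) has infinite inward slope at the boundary. Therefore
\(Dt(X_i)=D\varphi(X_0)\) and \(A^i=-D^2t(X_i)\geq0\). If
\(\sum\theta_ic_i=1\), moving \(X_i\) with velocity \(c_ie_j\) gives
\(-\varphi_{jj}\leq\sum\theta_ic_i^2A^i_{jj}\). Choose \(c_i\) proportional
to \(t_iZ_j(t_i)^{-1/2}\). Jensen's inequality with the weights
\(\theta_it_i/\bar t\) yields
\[
 \frac{-\bar t\varphi_{jj}}{Z_j(\bar t)}
 \leq\sum_i\frac{\theta_it_i}{\bar t}\,\frac{t_iA^i_{jj}}{Z_j(t_i)}
 \qquad\text{at }X_0.
\]
Summing over \(j\) gives \(\Qop[u_\mu](X_0)\leq1\), a contradiction. Hence
\(u_\mu\leq-\bar t^{5/2}\). Letting \(\mu\downarrow1\), we get \(t=\bar t\).
\end{proof}

\section{The rhombus and its nonconvex sublevels}\label{sec:rhombus}

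In this section we prove Theorem~\ref{thm:main}(i). For constants \(K\) and
\(L\), put
\[
 q=KL^{-2},\qquad\xi=1+|x|/L,\qquad\gamma(x)=\pi/2-q\xi,
\]
and let \(\Om\) be the rhombus \(\{|y|<\gamma(x)\}\). We first fix \(K\)
large and then let \(L\to\infty\). The symbol \(o(1)\) refers to this limit.

\subsection{Separable barriers}

For fixed \(\alpha,\beta\in\R\), let
\[
 a=\alpha L^{-2},\quad b=\beta L^{-2},\quad k=\sqrt{(1+a)(1+b)},\quad
 G(y)=\frac{g(ky)}{1+b}.
\]
Then \(G''=1+a+(1+b)G'^2\). For any function \(M(x)\) it follows that
\begin{equation}\label{eq:separable}
 \Fop[M+G]=\bigl[M''+a(1+M'^2)\bigr]
 +G'^2\bigl[M''+M'^2+b(1+M'^2)\bigr].
\end{equation}
Write \(\pi/(2k)=\pi/2-q\sigma_L\), so that
\(\sigma_L\to\sigma:=\pi(\alpha+\beta)/(4K)\). The profile
\(U_{\alpha\beta}=G(y)-G(\gamma(x))\) vanishes on \(\partial\Om\). At
\(|y|=\gamma(x)-qd\) it equals
\begin{equation}\label{eq:profile}
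 U_{\alpha\beta}=-\frac1{1+b}
 \log\frac{\sin\bigl(kq(\xi-\sigma_L+d)\bigr)}
 {\sin\bigl(kq(\xi-\sigma_L)\bigr)}.
\end{equation}
If \(|\sigma|<1/2\) and \(\xi\) stays bounded, then, uniformly in \(y\),
\begin{equation}\label{eq:close}
 |U_{\alpha\beta}-U_{00}|\leq4|\sigma|+o(1).
\end{equation}
Let \(\zeta\) be smooth and put \(\bar M=\log(\xi-\sigma)+\zeta(\xi)\). On a
compact \(\xi\)-interval in \(x>0\), formula \eqref{eq:separable} shows that
\(U_{\alpha\beta}+\zeta(\xi)\) is a supersolution for large \(L\) if
\begin{equation}\label{eq:signs}
 \bar M''+\alpha<0\qquad\text{and}\qquad\bar M''+\bar M'^2+\beta<0.
\end{equation}
It is a subsolution if both expressions are positive. Since \(K\) will be
large, it is enough to check these strict inequalities with \(\sigma=0\).

\subsection{A midpoint defect at every level}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix \(R>4\) so large that
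\begin{equation}\label{eq:R}
 \frac1{20}-\frac{16}{(2R-2)^2}>\frac{4(5+8\log2R)}{R^2}.
\end{equation}
Let \(\xi_1=2\), \(\xi_2=R\), \(\xi_3=2R-2\), and \(x_i=L(\xi_i-1)\).

\step{Step 1: a first upper bound.}
Fix \(\xi_0\geq3/2\) and put \(x_0=L(\xi_0-1)\). We claim that
\begin{equation}\label{eq:upper}
 u(x_0,\cdot)\leq U_{\alpha\beta}(x_0,\cdot)\qquad
 \text{for }\alpha=\beta=-8/\xi_0^2.
\end{equation}
The function \(-G(\gamma(x))\) is concave for \(x\geq0\). Let \(l\) be its
tangent line at \(x_0\). Its slope is positive and at most \(1/(L\xi_0)\)
for large \(L\). Choose a smooth even convex \(\chi\geq|x|\) with
\(\chi=|x|\) for \(|x|\geq x_0\) and \(\chi''\leq2/x_0\). Then
\(M=l\circ\chi\) satisfies \(M''+M'^2\leq7/(L\xi_0)^2\). By
\eqref{eq:separable}, \(M+G\) is a supersolution in \(\Om\). It is
nonnegative on \(\partial\Om\), which proves \eqref{eq:upper}.

\step{Step 2: a better upper bound at \(x_1\).}
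On \(3/2\leq\xi\leq5/2\), take \(\alpha=1/10\), \(\beta=-1/20\) and
\(\zeta=(\xi-2)^2/100\). With \(\sigma=0\) we have \(\bar M''\leq-0.14\) and
\(\bar M''+\bar M'^2\leq0.03\), so \eqref{eq:signs} holds. At both ends of
the interval \(\zeta=1/400\). For large \(K\), \eqref{eq:close} and
\eqref{eq:upper} therefore give \(u\leq U_{\alpha\beta}+\zeta\) on the two
end sections. Comparison yields
\(u(x_1,\cdot)\leq U_{\alpha\beta}(x_1,\cdot)\).

\step{Step 3: a lower bound at \(x_2\).}
On \(R/2\leq\xi\leq3R/2\), take
\[
 \alpha=\beta=(5+8\log2R)/R^2,\qquad\zeta=-4(\xi/R-1)^2\log2R.
\]
Both expressions in \eqref{eq:signs} are positive. Comparison with the strip
containing \(\Om\) gives
\[
 u\geq g(y)-g(\pi/2-q)\geq U_{00}-\log\xi.
\]
At the ends \(\zeta=-\log2R\), so \eqref{eq:close} gives
\(u\geq U_{\alpha\beta}+\zeta\) there when \(K\) is large. Hence
\(u(x_2,\cdot)\geq U_{\alpha\beta}(x_2,\cdot)\).

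\step{Step 4: the defect.}
Fix \(K\). Let \(U_1,U_2\) be the profiles from Steps 2 and 3, and let
\(U_3\) be the profile in \eqref{eq:upper} with \(\xi_0=\xi_3\). Let
\(\sigma_i\) be the corresponding values of \(\sigma\), and put
\(b_i=\xi_i-\sigma_i\). By \eqref{eq:R},
\[
 \theta:=\frac{b_1+b_3}{2b_2}<1.
\]
Differentiate \eqref{eq:profile} in \(d\) and use \(\cot s=1/s+O(s)\). For
\(0\leq qd\leq1\) this gives
\begin{equation}\label{eq:wall}
 \bigl|U_i(x_i,\gamma(x_i)-qd)+\log(1+d/b_i)\bigr|
 \leq\bigl(o(1)+Cq^2d^2\bigr)\min\{1,d\}.
\end{equation}
Given \(c<0\), define \(\tau\) by \(\log(1+\sqrt\theta\,\tau)=-c\). Let
\(P_\pm\) be the points \((x_i,\gamma(x_i)-qb_i\tau)\), \(i=1,3\). Since
\(\gamma\) is affine for \(x>0\), their midpoint is
\((x_2,\gamma(x_2)-qb_2\theta\tau)\). Both \(\log(1+\tau)+c\) and
\(-c-\log(1+\theta\tau)\) are at least \(3\delta_0\min\{1,\tau\}\), for some
\(\delta_0=\delta_0(\theta)>0\). Also
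\(|c|\leq\tau\leq e^{-c}/\sqrt\theta\).

By \eqref{eq:wall}, inequality \eqref{eq:defect} now holds with
\(2\delta_0\) in place of \(\delta_0\), provided that \(L\) is large and
\(q\tau\) is less than a fixed small constant. The last condition holds for
\(c\geq\log q+C\). On the other hand, the strip solution and
\eqref{eq:upper} give \(\min u=\log q+O(1)\). Since \(\min u\) is continuous
in \(L\), it takes every sufficiently negative value. This proves the
assertion for rhombi, with \(h_1\) large.

\step{Step 5: smooth domains.}
Let smooth uniformly convex domains \(\Om_j\ni0\) increase to
\(\Om\times\R^{n-2}\). Their solutions decrease to \(u\), and their minima
tend to \(-D\). Dilating \(\Om_j\) by suitable factors tending to \(1\), we
can make the minima equal to \(-D\). The solutions still converge to \(u\)
uniformly on \(\overline\Om\times\{0\}\). For large \(j\),
\eqref{eq:defect} therefore holds for all \(c\in[-D+h_1,-\varepsilon]\).
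\end{proof}

\section{The sector solutions}\label{sec:sector}

In this section we construct the sector solutions, show that their graphs
have negative Gauss curvature, and estimate them along the axis.

\subsection{Construction}

For \(\lambda=\tan\alpha\in(0,\infty)\), let \(S_\lambda=\{|y|<\lambda x\}\).
We also use the rotated coordinates
\[
 s=x\cos\alpha+y\sin\alpha,\qquad r=y\cos\alpha-x\sin\alpha,
\]
in which the upper side lies on \(r=0\). The solutions on the triangles
\(S_\lambda\cap\{x<R\}\) decrease with \(R\). For fixed \(x_1\) and large
\(A\),
\[
 \Fop[A\log(x_1-x)+y^2]=\frac{A^2-A-4Ay^2}{(x_1-x)^2}+1-4y^2>0
 \quad\text{in }S_\lambda\cap\{x<x_1\}.
\]
So these solutions are bounded on bounded sets, uniformly in \(R\) and
locally uniformly in \(\lambda\). The usual barriers at a supporting line
\cite[\S14.2]{GT} and interior estimates show that they converge to a
solution \(v=v_\lambda\). It is even in \(y\), vanishes continuously on
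\(\partial S_\lambda\), and is smooth up to the open sides.

On a disc of radius \(R\) centered at \(0\), the function
\((|X|^2-R^2)/4\) is a supersolution. Hence
\begin{equation}\label{eq:growth}
 v(X)\leq-\tfrac14\operatorname{dist}(X,\partial S_\lambda)^2.
\end{equation}
Translation along either side maps \(S_\lambda\) into itself, so \(v\)
decreases in these two directions. By the strong maximum principle,
\begin{equation}\label{eq:w}
 w:=-v_x>\lambda|v_y|,\qquad w_+:=-v_s=w\cos\alpha-v_y\sin\alpha>0
 \qquad\text{in }S_\lambda.
\end{equation}
The function \(w_+\) vanishes on the upper side. We put \(m(x)=v(x,0)\).

We use the curvature estimate of Hoffman, Mart\'in and White
\cite[Appendix]{HMW}. Let \(\Sigma\) be a translating graph over a convex
domain, with polygonal boundary, smooth except at the corners. If the ball
of radius \(\varrho\leq1\) about a point meets \(\partial\Sigma\) in at most
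one straight segment, then \(|\II|\leq C/\varrho\) at that point.

\begin{lemma}\label{lem:uniform}
Let \(\Sigma\) be the graph of \(v_\lambda\), and let \(\delta>0\). On
\(\{z\leq-\delta\}\), the tensors \(B\) and \(\nabla\log H\) and each of
their covariant derivatives are bounded in terms of \(\delta\) alone, and
\(|\nabla w|\leq C(\delta)w\). If \(\lambda\leq1\), the bounds on \(B\) and
\(\nabla\log H\) also hold on \(\{\lambda x\geq\delta\}\), up to the
boundary.
\end{lemma}

\begin{proof}
The curvature estimate and elliptic regularity give bounded geometry on
these sets. The function \(H\) is a positive solution of
\((\Lop+|\II|^2)H=0\). On the sides \(B(\nu,\nu)=1\), so
\(\partial_\nu H=-|\omega|H\). The Harnack and Schauder estimates therefore
bound all derivatives of \(\log H\). Where \(H\geq1/2\), we use
\(B=\II/H\). Elsewhere \(B\) is determined by \(B\omega=-\nabla\log H\) and
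\(\operatorname{tr}B=1\). Finally, \(w\) is a positive solution of
\(\Dop w=0\).
\end{proof}

\subsection{Nodal comparison}

The difference of two solutions satisfies a linear elliptic equation without
zeroth-order term. We use Rad\'o's argument in the following form.

\begin{lemma}\label{lem:rado}
Let \(E\subset\R^2\) be open and convex, and let
\(\psi\in C(\overline E)\), \(\psi\not\equiv0\), be the difference of two
solutions in \(E\). Assume that every component of
\(\{\psi\neq0\}\subset\overline E\) meets \(\partial E\). If \(\psi\)
vanishes to order \(k\) at an interior point, then
\(\{\psi<0\}\cap\partial E\) has at least \(k\) components.
\end{lemma}

\begin{proof}
Near the point, the zero set divides the plane into \(2k\) sectors of
alternating sign. Suppose that two negative sectors lie in one component of
\(\{\psi<0\}\). Then a Jordan curve in \(\{\psi\leq0\}\) encloses a positive
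sector, whose component cannot meet \(\partial E\). So the negative sectors
lie in \(k\) different components, each of which meets \(\partial E\).
\end{proof}

\begin{proposition}\label{prop:gauss}
\begin{enumerate}
\item[(a)] The map \(\lambda\mapsto v_\lambda\) is continuous in
\(C^\infty_{\mathrm{loc}}\).
\item[(b)] If \(\lambda\leq\lambda'\), \(Dv_\lambda(X)=Dv_{\lambda'}(X')\)
and \(v_{\lambda'}(X')\leq v_\lambda(X)\), then
\((\lambda,X)=(\lambda',X')\).
\item[(c)] One has \(\det D^2v<0\), \(m''<0\), and \(v_y>0\) for \(y>0\).
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:w}, \(\Sigma\) is also a graph
\(x=\phi_\lambda(y,z)\) over the half-plane \(z\leq0\), with
\[
 0\leq\phi_\lambda-|y|/\lambda\leq C_\lambda\sqrt{|z|},\qquad
 |\partial_y\phi_\lambda|\leq1/\lambda.
\]
It satisfies \(\operatorname{div}(e^zT(D\phi_\lambda))=0\), where
\(T(p)=p/\sqrt{1+|p|^2}\).

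\step{Step 1: a maximum principle in the half-plane.}
Let \(\psi=\phi-\tilde\phi\) be the difference of two solutions, continuous
on \(z\leq0\). Assume that
\(\bigl|\psi-a|y|\bigr|\leq C(1+\sqrt{|z|})\) for some \(a\in\R\). We claim
that every component \(U\) of \(\{\psi\neq0\}\) meets \(\{z=0\}\). The
argument is of Collin--Krust type \cite{CK}.

Suppose not, and assume \(\psi>0\) in \(U\). If \(|ay|>C(1+\sqrt{|z|})\) at
a point of \(U\), then \(\psi\neq0\) on the whole vertical segment up to
\(z=0\). Hence \(\psi\leq2C(1+\sqrt{|z|})\) in \(U\). Test both equations
with \(\zeta^2(\psi-\eta)_+1_U\), where \(\eta>0\) and \(\zeta\) is a cutoff
at scale \(R\). Since \((T(p)-T(p'))\cdot(p-p')\geq|T(p)-T(p')|^2\), we get
\[
 \int_{U\cap\{\psi>\eta\}}e^z\zeta^2|T(D\phi)-T(D\tilde\phi)|^2
 \leq4\int_Ue^z\psi^2|D\zeta|^2\leq\frac CR.
\]
Thus \(\psi\) is constant in \(U\), which is impossible.

\step{Step 2: proof of (a) and (b).}
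If \(\lambda_j\to\lambda\), every subsequential limit of \(v_{\lambda_j}\)
vanishes on \(\partial S_\lambda\), satisfies \eqref{eq:growth}, and is
strictly decreasing in \(x\). By Step 1 it equals \(v_\lambda\).

For (b), translate the graph of \(v_{\lambda'}\) so that the point over
\(X'\) goes to the point of \(\Sigma\) over \(X\). The vertical part of this
translation is nonnegative. We obtain a solution \(\tilde\phi\) on
\(z\leq0\) which is tangent to \(\phi_\lambda\) at an interior point. Since
\(\tilde\phi(\cdot,0)\) is \(1/\lambda\)-Lipschitz, the function
\(|y|/\lambda-\tilde\phi(y,0)\) is nonincreasing for \(y<0\) and
nondecreasing for \(y>0\). Its negative set is an interval. Step 1 and
Lemma~\ref{lem:rado} give \(\tilde\phi\equiv\phi_\lambda\). The corner of
\(\phi_\lambda(\cdot,0)\) then forces the translation to be zero and
\(\lambda'=\lambda\).

\step{Step 3: proof of (c).}
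By (b), \(Dv\) is injective, hence a homeomorphism onto an open set. The
level sets of a directional derivative \(v_e\) are preimages of lines, so
they do not branch. Since \(v_e\) solves a linear elliptic equation, it has
no critical point. Thus \(\det D^2v\neq0\). On the upper side \(v_{ss}=0\),
and \(v_{sr}\neq0\) by Hopf's lemma for \(w_+\). Hence \(\det D^2v<0\).

On the axis \(v_{xy}=0\), so \(m''\) never vanishes. It is negative by
\eqref{eq:growth}. If \(v_y(x,y)=0\), then \(Dv(x,y)=Dv(x,-y)\), so \(y=0\).
The sign of \(v_y\) follows from the boundary condition.
\end{proof}

\subsection{The axis of a thin sector}

We need subsolutions which may tend to \(-\infty\) at a finite value of
\(x\).

\begin{lemma}\label{lem:barrier}
There is \(\kappa\in(0,1/10)\) with the following property. Let
\(1/2\leq k\leq2\), let \(M\) be smooth on an interval, and put
\(\bar\mu^2=M'^2+(k-1)_+\). Suppose that
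\[
 |M''|^{1/2}+|M'''|^{1/3}\leq\kappa\bar\mu,\qquad
 1-k\leq\kappa\min\{1,M'^2\}.
\]
Then there is a subsolution \(V\), defined for \(|y|<\pi/(2k)\), with
\(|V-M-g(ky)/k|\leq1\).
\end{lemma}

\begin{proof}
Put \(\mu=M'\), \(a=\mu^2/(10+10\mu^2)\), \(\mathsf c=\cos ky\) and
\(\mathsf s=\sin ky\). Let \(V=M+g(ky)/k-a\mathsf c\). The hypotheses give
\(|a'|\leq C\kappa^2\bar\mu\) and \(|a''|\leq C\kappa^2\bar\mu^2\).
Substitution yields
\[
 \mathsf c^2\Fop[V]=(1+\mu^2)(k-1+k^2a\mathsf c^3)
 +\mathsf s^2(\mu^2-2ka\mathsf c-k^2a^2\mathsf c^2)+O(\kappa^2\bar\mu^2).
\]
Here \((1+\mu^2)(k-1)\geq(k-1)_+-2\kappa\mu^2\). The remaining explicit
terms are at least \(\mu^2(\mathsf c^3/40+\mathsf s^2/2)\geq\mu^2/40\).
Hence \(\Fop[V]\geq0\) when \(\kappa\) is small.
\end{proof}

Put \(\ep=\lambda^{1/3}\) and \(t=x-\pi/(2\lambda)\), so that the half-width
of the sector is \(\pi/2+\lambda t\). We regard \(m\) as a function of
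either \(x\) or \(t\). Define the length scale
\[
 \rho(t)=\begin{cases}
 |t|,&t\leq-1/\ep,\\
 1/\ep,&|t|\leq1/\ep,\\
 (\lambda t)^{-1/2},&t\geq1/\ep.
 \end{cases}
\]
It is nonincreasing and \(1\)-Lipschitz.

\begin{lemma}\label{lem:axis}
Let \(\delta>0\). For all sufficiently small \(\lambda\),
\begin{gather}
 |m-\log(\lambda\rho)|\leq C\quad(t\leq1/\ep),\qquad
 m\leq\log(2\ep^2)-\tfrac38(\ep t)^{3/2}\quad(t\geq1/\ep),\label{eq:m}\\
 |m'|\leq\frac C\rho\quad\text{if }\lambda t\leq\frac\kappa4,\qquad
 |m'|\geq\frac1{C(\delta)\rho}\quad\text{if }m\leq-\delta.\label{eq:mprime}
\end{gather}
\end{lemma}

\begin{proof}
\step{Step 1: upper bounds.}
For \(\mu>0\) and \(b=\sqrt{1+\mu^2}\), the tilted grim reaper
\[
 \Gamma_\mu=\log(\lambda/\mu)+\mu^3/\lambda-\mu t+b^2g(y/b)
\]
is a solution in \(|y|<b\pi/2\). On the sides of \(S_\lambda\), put
\(d=b\pi/2-|y|\). Then \(d\leq\mu^2-\lambda t\), so
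\(\Gamma_\mu\geq\mu d/\lambda-\log(\mu d/\lambda)>0\). Moreover,
\(v-\Gamma_\mu\to-\infty\) at the edges of the strip and, by
\eqref{eq:growth}, at infinity. Hence \(v\leq\Gamma_\mu\). Take
\(\mu=1/|t|\) for \(t\leq-1/\ep\), and \(\mu=\frac12\sqrt{\lambda t}\) for
\(t\geq1/\ep\). Since \(m\) is decreasing, the upper bounds in \eqref{eq:m}
follow.

\step{Step 2: lower bounds.}
Fix \(t\leq-C_0/\ep\) and put \(\xi=\lambda|t|\). For \(|t'-t|<|t|/2\), take
\[
 \frac\pi{2k}=\frac\pi2-\frac\xi4,\qquad
 M(t')=A\log\bigl(1-4(t'-t)^2/t^2\bigr).
\]
Then \(|M''|^{1/2}+|M'''|^{1/3}\leq CA^{-1/2}(|M'|+A/|t|)\) and
\(k-1\geq\xi/(2\pi)\). Since \(\xi t^2\geq C_0^3\),
Lemma~\ref{lem:barrier} applies if first \(A\) and then \(C_0\) is large. On
the sides of the sector \(V\leq C-\log\xi\), and \(V\to-\infty\) at both
ends. As \(g(ky)/k\) increases with \(k\), comparison gives
\begin{equation}\label{eq:lower1}
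 v\geq g(y)+\log(\lambda|t|)-C\qquad(t\leq-C_0/\ep).
\end{equation}
Next fix \(t\geq1/\ep\) with \(\lambda t\leq\kappa/2\), and put
\(t_*=-C_0/\ep\). For \(t_*<t'<2t\), take
\[
 \frac\pi{2k}=\frac\pi2+3\lambda t,\qquad
 M(t')=-A\sqrt{\lambda t}\,(t'-t_*)+A\log\frac{2t-t'}{2t-t_*}.
\]
Here \(0<1-k\leq2\lambda t\), and Lemma~\ref{lem:barrier} applies for large
\(A\). On the sides \(V\leq C-\log(\lambda t)\leq C-\log\ep^2\). On the
section \(t'=t_*\) we use \eqref{eq:lower1}. Thus
\(v\geq V+\log\ep^2-C\), and
\begin{equation}\label{eq:lower2}
 m(t)\geq\log\ep^2-C(\ep t)^{3/2}.
\end{equation}
Together with the monotonicity of \(m\), this completes the proof of
\eqref{eq:m}.

\step{Step 3: the slope.}
By concavity, \(|m'|\) is increasing and lies between the difference
quotients on its left and right. For the upper bound, use the interval
\([t,t/2]\) if \(t\leq-1/\ep\), and \([t,2t]\) with \eqref{eq:lower2} if
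\(t\geq1/\ep\).

For the lower bound, fix a large constant \(\Lambda\) and let
\(t\leq-1/\ep\). If \(\Lambda|t|<\pi/(2\lambda)\), then \eqref{eq:m} gives
\(m(\Lambda t)-m(t)\geq1\). Otherwise \(x\leq\Lambda|t|\), and
\(|m'|\geq|m|/x\geq\delta/(\Lambda|t|)\). If \(t\geq\Lambda/\ep\), then
\(m(1/\ep)-m(t)\geq(\ep t)^{3/2}/4\). In the remaining ranges both bounds
follow from the monotonicity of \(|m'|\).
\end{proof}

\section{Comparison with the sector solutions}\label{sec:comparison}

In this section we prove Theorem~\ref{thm:sector}. We first show that the
value and the gradient at one point determine the sector.

\begin{lemma}\label{lem:jets}
The map \(J(\lambda,X)=(v_\lambda(X),Dv_\lambda(X))\), defined for
\(\lambda>0\) and \(X\in S_\lambda\), is a homeomorphism onto
\((-\infty,0)\times\{p\in\R^2:p_1<0\}\).
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gauss}, \(J\) is continuous and injective, hence
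open. It remains to show that its image is closed in the target. Suppose
that \(J(\lambda_j,X_j)\) converges in the target. By
Lemma~\ref{lem:uniform}, a disc of fixed radius about \(X_j=(x_j,y_j)\) lies
in \(S_{\lambda_j}\). Along a subsequence, \(S_{\lambda_j}-X_j\) converges
to a convex open set \(S'\ni0\). If \(S'\) is a sector of opening in
\((0,\pi)\), then \((\lambda_j,X_j)\) converges and we are done.

If \(S'\) contains an open strip of width \(\pi\) containing \(0\), apply
the exhaustion property to slightly narrower strips. This gives
\(v_{\lambda_j}(X_j)\to-\infty\), a contradiction.

In the only remaining case, \(\lambda_j\to0\) and
\(\lim\lambda_jx_j<\pi/2\). By Lemma~\ref{lem:axis}, \(m(x_j)\) is bounded
and \(w(x_j,0)\leq C\lambda_j\). The section \(x=x_j\) of \(\Sigma\) between
\(X_j\) and the axis has bounded length and lies below the height
\(v_{\lambda_j}(X_j)\). Lemma~\ref{lem:uniform} gives \(w(X_j)\to0\), again
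a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
\step{Step 1: a loop of tangent solutions.}
Let \(X\in\Om\) and \(e\in\mathbb S^1/\{\pm1\}\). There is exactly one sector
or strip solution \(v_{e,X}\) with axis parallel to \(e\) which has the same
value and gradient as \(u\) at \(X\). It is given by Lemma~\ref{lem:jets} if
\(u_e(X)\neq0\), and it is a strip solution if \(u_e(X)=0\).

The matrix \(\mathcal H(e,X)=D^2v_{e,X}(X)\) is continuous in \((e,X)\).
Where \(u_e\neq0\), this follows from Lemma~\ref{lem:jets} and
Proposition~\ref{prop:gauss}(a). Near a point where \(u_e=0\),
Lemma~\ref{lem:uniform} gives \(|\mathcal He|\leq C|u_e|\), and the equation
determines the remaining entry.

\step{Step 2: there is no second-order contact.}
Let \(S\) be the domain of \(v=v_{e,X}\), and consider \(\psi=u-v\) on
\(E=\Om\cap S\). It is not identically zero, since otherwise \(\Om=S\). By
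the maximum principle, each component of \(\{\psi\neq0\}\) meets
\(\partial E\). Moreover,
\[
 \{\psi<0\}\cap\partial E=\Om\cap\partial S.
\]
Since \(\Om\) is convex, this set has at most two components.
Lemma~\ref{lem:rado} shows that \(\mathcal H(e,X)\neq D^2u(X)\).

\step{Step 3: the winding number.}
The equation confines \(D^2u(X)\) and the loop \(\mathcal H(\cdot,X)\) to an
affine plane of symmetric matrices, which depends continuously on \(X\). By
Step 2, the winding number of the loop about \(D^2u(X)\) is defined and does
not depend on \(X\).

At a minimum point of \(u\), the loop is \(e^\perp\otimes e^\perp\). It runs
once around the boundary of the disc of nonnegative matrices with trace
\(1\). The matrix \(D^2u\) lies in this disc, so the winding number is
\(\pm1\). Therefore \(D^2u(X)\) lies in the convex hull of the loop for
every \(X\).
\end{proof}

In particular, \(D^2u>0\) at every critical point. The basins of these
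points under the negative gradient flow are open and partition \(\Om\).
Hence the critical point is unique, as in \cite{EL}, and \emph{every
sublevel set is connected}.

\section{Convex sublevels near the minimum}\label{sec:core}

In this section we estimate the negative curvature of a sector solution near
a point of small slope. We then complete the proof of
Theorem~\ref{thm:main}.

\subsection{The negative eigenvalue}

By Proposition~\ref{prop:gauss}(c), the eigenvalues of \(B\) on \(\Sigma\)
are \(-f\) and \(1+f\), with \(f>0\). Subscripts \(1,2\) refer to
corresponding unit eigenvectors \(E_1,E_2\). The Codazzi equations give
\[
 \nabla_1B_{12}=-f_2+f(1+f)\omega_2,\qquad
 \nabla_2B_{12}=f_1+f(1+f)\omega_1.
\]
Since \(\Dop B=0\), the formula for the derivatives of a simple eigenvalue
gives, as in \cite{SX},
\begin{equation}\label{eq:f}
 \Dop f=\frac2{1+2f}
 \Bigl[\bigl(f_2-f(1+f)\omega_2\bigr)^2+\bigl(f_1+f(1+f)\omega_1\bigr)^2\Bigr].
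\end{equation}
We write \(\partial_x,\partial_s,\partial_r\) for the coordinate vector
fields on \(\Sigma\). Thus \(\nabla w=-B\partial_x\) and
\(\nabla w_+=-B\partial_s\).

\begin{proposition}\label{prop:thin}
For each \(\delta>0\) there are \(\eta,C>0\) with the following property.
Suppose that \(m(x_0)\leq-\delta\) and \(w_0:=|m'(x_0)|\leq\eta\), and put
\(t_0=x_0-\pi/(2\lambda)\). Then \(\lambda\leq Cw_0\) and
\(w_0\asymp1/\rho(t_0)\). On the part of \(\Sigma\) where \(y\geq0\) and
\(|x-x_0|\leq1/(Cw_0)\),
\begin{equation}\label{eq:thin}
 w_++|B\partial_s|+|\omega_1|+|\Dop x|\leq Cw_0,\qquad f\leq Cw_0^2.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: the scale.}
Concavity of \(m\) and \eqref{eq:growth} give
\[
 w_0x_0\geq|m(x_0)|\geq\max\{\delta,(x_0\sin\alpha)^2/4\}
 \geq\tfrac12\sqrt\delta\,x_0\sin\alpha.
\]
Hence \(\lambda\leq Cw_0\) and \(x_0\geq\delta/w_0\). By \eqref{eq:mprime},
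\(\rho(t_0)\geq1/(Cw_0)\) is large. This forces \(\lambda t_0\leq\kappa/4\),
so \(\rho(t_0)\asymp1/w_0\). Also \(\lambda x_0\geq1/C\), because
\(\lambda x_0\leq1/2\) implies \(x_0\geq\rho(t_0)/C\geq1/(C\lambda)\).

Put \(\ell=\min\{x_0,\rho(t_0)\}/8\). Then \(\ell\asymp1/w_0\). Since
\(\rho\) is \(1\)-Lipschitz, \eqref{eq:mprime} gives
\begin{equation}\label{eq:doubling}
 w(x,0)\leq C/\ell\qquad\text{for }x\leq x_0+4\ell.
\end{equation}

\step{Step 2: from the axis to the side.}
Choose \(x_a\leq x_0/4\) with \(1/C\leq\lambda x_a\leq1\).
Lemma~\ref{lem:uniform} applies for \(x\geq x_a/2\), and the section
\(x=x_a\) has bounded length by \eqref{eq:m}. The Harnack and Carleson
inequalities for \(\Dop w_+=0\), together with \eqref{eq:doubling}, give
\(w_+\leq C/\ell\) on its upper half.

For a large constant \(A\), consider
\[
 \Theta(s)=\frac A\ell\coth\frac{s_1-s}\ell,\qquad
 \Theta'=\frac{\Theta^2}A-\frac A{\ell^2},\qquad
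 \Theta''=\frac{2\Theta\Theta'}A,
\]
on the region \(\{x\geq x_a,\ y\geq0,\ s<s_1\}\). We claim that
\(w_+<\Theta\) there when \(s_1=x_0+3\ell\). If not, increase \(s_1\) from
\(0\) until \(w_+\) first touches \(\Theta\). The contact point is interior,
since \(w_+\leq C/\ell\) on the axis, on the side, and on \(x=x_a\).

At this point \(v_s=-\Theta\), \(v_{ss}=-\Theta'\) and \(v_{sr}=0\). The
equation, and its \(s\)-derivative combined with the second derivative test,
give
\[
 (1+\Theta^2)(v_{rr}-1)=v_r^2+(1+v_r^2)\Theta',\qquad
 2\Theta\Theta'(v_{rr}-1)\leq(1+v_r^2)\Theta''.
\]
Consequently,
\[
 v_{rr}\geq1,\qquad\frac{v_r^2}{1+v_r^2}\leq\frac1A+\frac A{\ell^2}.
\]
So \(v_r\) is small when first \(A\) and then \(\ell\) is large. By
Lemma~\ref{lem:uniform},
\[
 v_{rrr}=(\nabla_{\partial_r}B)(\partial_r,\partial_r)
 +2v_{rr}B(\omega,\partial_r)
\]
is bounded where \(|v_r|\leq1\). Moving in the direction of decreasing
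\(r\), we therefore reach a zero of \(v_r\) after a short distance on
\(\Sigma\). But \(v_r=v_y\cos\alpha+w\sin\alpha>0\) for \(y\geq0\), so we
have crossed the axis. Harnack's inequality and \eqref{eq:doubling} now give
\(w_+\leq C/\ell\) at the contact point, with \(C\) independent of \(A\).
This contradicts \(w_+=\Theta>A/\ell\) and proves the claim.

Thus \(w_+\leq C/\ell\) for \(y\geq0\) and \(x_a\leq x\leq x_0+2\ell\). The
interior and boundary gradient estimates give
\(|B\partial_s|=|\nabla w_+|\leq C/\ell\) for \(y\geq0\) and
\(|x-x_0|\leq\ell\). It follows that \(f\leq C/\ell\), and that the lines
spanned by \(E_1\) and \(\partial_s\) make an angle at most \(C/\ell\).

Since \(\langle\omega,\partial_s\rangle=-w_+\), we obtain
\(|\omega_1|\leq C/\ell\). Since
\(\nabla x=\partial_s+w_+\omega+O(\lambda)\), \eqref{eq:identities} gives
\(|\Dop x|\leq C/\ell\). On the side \(B(\partial_s,\partial_s)=0\) and
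\(|\partial_s|=1\), so
\begin{equation}\label{eq:side}
 f(1+f)=|B\partial_s|^2\leq C/\ell^2\qquad\text{on the side}.
\end{equation}
By symmetry, the bounds on \(f\), \(\omega_1\) and \(\Dop x\) also hold for
\(y\leq0\).

\step{Step 3: the quadratic bound.}
We use a cutoff of Keller--Osserman type. On \(|x-x_0|<\ell\), put
\[
 \theta=\frac{A\ell^2}{(\ell^2-(x-x_0)^2)^2},\qquad
 \Phi=\theta+\tfrac12\theta^2H.
\]
Let \(A\) now be the least number for which \(f\leq\Phi\). If \(A\) is
large, \eqref{eq:side} shows that equality holds at an interior point. There
\(\theta\leq f\leq C/\ell\). Also
\(|\nabla\theta|\leq CA^{-1/2}\theta^{3/2}\) and
\(|\Dop\theta|\leq C\theta^2/A\). Write \(o(1)\) for quantities that are
small when \(A\) and \(\ell\) are large. At the contact point
\(\nabla f=\nabla\Phi=o(1)\theta\) and \(\omega_2^2=|\omega|^2+o(1)\). By
\eqref{eq:f} and \eqref{eq:identities},
\[
 \Dop f\geq\theta^2\bigl(2|\omega|^2+o(1)\bigr),\qquad
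 \Dop\Phi=\theta^2\bigl(H|\omega|^2-\tfrac12H^3+o(1)\bigr).
\]
The inequality \(\Dop f\leq\Dop\Phi\) gives
\(|\omega|^2+\frac12H^3\leq o(1)\). This contradicts \(|\omega|^2+H^2=1\).
Hence \(A\leq C\), and \(f\leq C/\ell^2\) for \(|x-x_0|\leq\ell/2\).
\end{proof}

\subsection{Level curves of small slope}

We shall use the identities
\begin{equation}\label{eq:K}
 v_{yy}\Kop[v]=(v_{yy}v_x-v_{xy}v_y)^2+v_y^2\det D^2v,\qquad
 \det D^2v=-H^{-2}f(1+f).
\end{equation}

\begin{corollary}\label{cor:small}
For each \(\delta>0\) there is \(p_\delta>0\) such that, on every bounded
convex planar domain, \(\Kop[u]\geq0\) wherever \(u\leq-\delta\) and
\(|Du|\leq p_\delta\).
\end{corollary}

\begin{proof}
The expression \(\Kop\) is linear in the Hessian and vanishes for strip
solutions. By Theorem~\ref{thm:sector}, it suffices to consider a sector
solution at such a point \(X=(x_0,y_0)\).

Let \(p_\delta\) be small. By Lemma~\ref{lem:uniform}, on the disc of radius
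\(4p_\delta\) about \(X\) we have \(|Dv|\leq Cp_\delta\), \(w\asymp w(X)\)
and \(|v_{xx}|+|v_{xy}|\leq Cw\). The equation gives \(v_{yy}\geq1/2\)
there. Hence \(v_y(x_0,\cdot)\) vanishes within distance \(2p_\delta\) of
\(y_0\), so the disc contains \((x_0,0)\). Proposition~\ref{prop:thin}, with
\(\delta/2\) in place of \(\delta\), gives \(f(X)\leq Cw(X)^2\). By
\eqref{eq:K},
\[
 v_{yy}\Kop[v]\geq w^2\bigl[(\tfrac12-Cp_\delta)^2-Cp_\delta^2\bigr]>0
 \qquad\text{at }X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:rhombus}. For (ii), put
\(\delta=h_s/2\) and \(h_0=\min\{\delta,\frac12\log(1+p_\delta^2)\}\). If
\(\min u\geq-h_s\), apply Proposition~\ref{prop:shallow}.

Otherwise, let \(\min u<c\leq\min u+h_0\). Then \(c\leq-\delta\), and
Lemma~\ref{lem:gradient} gives \(|Du|\leq p_\delta\) on \(\{u=c\}\). By
Section~\ref{sec:comparison}, the set \(\{u<c\}\) is connected and has
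smooth boundary. This boundary has nonnegative curvature by
Corollary~\ref{cor:small}. Hence \(\{u<c\}\) is convex.
\end{proof}

\section{The near-critical limit}\label{sec:limit}

In this section we prove Theorem~\ref{thm:slope}. We consider sequences of
sector solutions and axis points \((x_0,0)\) such that
\begin{equation}\label{eq:sequence}
 m(x_0)\to-\infty,\qquad w_0=|m'(x_0)|\to0.
\end{equation}
We suppress the index and pass to subsequences freely. An asymptotic formula
valid for all such sequences holds uniformly over the points considered. By
Proposition~\ref{prop:thin}, we may assume that \(-m''(x_0)/w_0^2\) has a
limit \(\psi\), and \(0\leq\psi\leq C\). By \eqref{eq:m} and
\(w_0\asymp1/\rho(t_0)\), we also have \(\lambda t_0\to0\) and
\(\lambda/w_0\to0\).

\subsection{The equation on the axis}

\begin{lemma}\label{lem:ode}
Assume \eqref{eq:sequence}. Locally uniformly for \(|y|<\pi/2\),
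\begin{equation}\label{eq:Klimit}
 w_0^{-2}\Kop[v](x_0,y)\longrightarrow1-(\psi-1)\tan^2y.
\end{equation}
On the section \(x=x_0\),
\begin{equation}\label{eq:H}
 z+\log H=m+O(w_0^2m),
\end{equation}
and at \(x_0\),
\begin{equation}\label{eq:ode}
 \frac\pi2m''+\frac\pi4m'^2
 =\lambda t_0+(1+o(1))e^{m+O(w_0^2m)}+o(w_0^2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uniform}, the surfaces \(\Sigma-(x_0,0,m(x_0))\) converge
smoothly to a translator on which \(w\equiv0\). This is the grim reaper
\(z=g(y)\). By \eqref{eq:w}, \eqref{eq:thin} and \eqref{eq:f}, the functions
\(w/w_0\) and \(f/w_0^2\) converge in \(C^1_{\mathrm{loc}}\) to bounded
\(\Dop\)-harmonic functions on it. There \(\Dop\) is the weighted Laplacian
of the measure \(e^zH^2\,dA=dx\,dy\). This measure has linear growth, so
both limits are constant. On the axis \(f=-m''/(1+m'^2)\). Thus
\begin{equation}\label{eq:local}
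 w/w_0\to1,\qquad\nabla w/w_0\to0,\qquad f/w_0^2\to\psi,
\end{equation}
and \eqref{eq:Klimit} follows from \eqref{eq:K}.

Let \(\tau\) be the unit tangent of the section \(x=x_0\), \(y\geq0\), and
put \(\vartheta=\arctan v_y\). Then
\[
 \frac{d\vartheta}{dy}=B(\tau,\tau)=1+f-(1+2f)\tau_1^2.
\]
We have \(|\langle\tau,\partial_s\rangle|\leq\lambda+w_+\), so
\eqref{eq:thin} gives \(|\tau_1|\leq Cw_0\) on the whole section. For fixed
\(y<\pi/2\), \eqref{eq:local} gives \(B\partial_x=o(w_0)\). Hence
\(|\tau_1|=|\langle\tau,\partial_x\rangle|+o(w_0)=w_0(\sin y+o(1))\).
Integrate over \(0<y<\pi/2+\lambda t_0\), and let \(\vartheta_*\) be the
value of \(\vartheta\) on the side. By dominated convergence,
\begin{equation}\label{eq:angle}
 \vartheta_*-\frac\pi2-\lambda t_0
 =\Bigl(\frac\pi2\psi-\frac\pi4+o(1)\Bigr)w_0^2.
\end{equation}
In particular \(\vartheta_*\to\pi/2\), so
\(\pi/2-\vartheta_*=(1+o(1))H\) on the side. Finally,
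\[
 \partial_\tau(z+\log H)=(1+f)\omega_1\tau_1-f\omega_2\tau_2=O(w_0^2),
\]
and the section has length at most \(|m|+2\). This proves \eqref{eq:H}.
Combining it with \eqref{eq:angle} gives \eqref{eq:ode}.
\end{proof}

\begin{lemma}\label{lem:regimes}
Assume \eqref{eq:sequence}. If \(\ep t_0\to\pi^{1/3}s_0\in\R\), then
\[
 \psi-1=\frac{-(Y^2)''(s_0)}{4Y'(s_0)^2}.
\]
If \(|\ep t_0|\to\infty\), then \(\psi\leq1\).
\end{lemma}

\begin{proof}
\step{Step 1: \(\ep t_0\) is bounded.}
Let \(\bar m(\sigma)\) be the value of \(m-\log\ep^2\) at \(t=\sigma/\ep\).
By Lemma~\ref{lem:axis} and Proposition~\ref{prop:thin}, \(\bar m\) is
locally bounded in \(C^2\). By \eqref{eq:ode}, it converges in
\(C^2_{\mathrm{loc}}(\R)\) to a solution of
\[
 \frac\pi2\bar m''+\frac\pi4\bar m'^2=\sigma+e^{\bar m}.
\]
The same estimates show that \(\bar m\to-\infty\) as \(\sigma\to+\infty\),
and that the left side is \(O(\sigma^{-2})\) as \(\sigma\to-\infty\). Thus
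\(2^{-1/2}\pi^{-1/6}\exp(\bar m(\pi^{1/3}s)/2)\) solves \eqref{eq:PII} and
equals \(Y(s)\). The formula follows from \(\psi=-\bar m''/\bar m'^2\).

\step{Step 2: \(\ep t_0\to+\infty\).}
Now \(\ep=o(w_0)\) and \(w_0t_0\to\infty\). By \eqref{eq:m},
\(e^m=o(w_0^2)\). Since \(w_0^2\log w_0\to0\), the exponential term in
\eqref{eq:ode} is also \(o(w_0^2)\). Therefore
\(w(x_0+\sigma/w_0,0)/w_0\) converges in \(C^1_{\mathrm{loc}}(\R)\) to a
positive solution of \(\bar w'=\frac12\bar w^2-\text{const}\), with
\(\bar w'(0)=\psi\). If \(\psi>0\), this solution blows up at a finite
\(\sigma\). Hence \(\psi=0\).

\step{Step 3: \(\ep t_0\to-\infty\).}
Put \(\xi=\lambda|t_0|\). Then \(\xi\to0\), \(w_0\asymp1/|t_0|\),
\(w_0^2=o(\xi)\) and \(m=\log\xi+O(1)\). Choose \(\ell=o(|t_0|)\) with
\(\xi\ell^2\to\infty\). On the part \(\Sigma'\) of \(\Sigma\) where
\(|x-x_0|\leq\ell\), \eqref{eq:H} and \eqref{eq:ode} give
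\begin{equation}\label{eq:Hwall}
 H=(1+o(1))\,\xi e^{-z}.
\end{equation}
Thus \(\chi=4/\xi-3/H-\log H\) satisfies \(0\leq\chi\leq5/\xi\). By
\eqref{eq:identities} and \eqref{eq:thin},
\[
 \Dop\chi=(H^2-3H)|B|^2-|B\omega|^2\leq-1+o(1),\qquad
 \Dop(x-x_0)^2\leq3.
\]
So \(\ell^{-2}((x-x_0)^2+4\chi)\) is a nonnegative \(\Dop\)-supersolution.
It is at least \(1\) on the ends of \(\Sigma'\), and it is \(o(1)\) for
\(|x-x_0|\leq1\). Consequently, a uniformly bounded \(\Dop\)-subsolution on
\(\Sigma'\) exceeds its supremum over the sides by at most \(o(1)\) on
\(|x-x_0|\leq1\).

Apply this to \(\pm w/w_0\), which is bounded by \eqref{eq:w},
\eqref{eq:thin} and \eqref{eq:Hwall}. On the sides
\(w=\lambda|v_y|=(1+o(1))/|t_0|\). Hence \(w=(1+o(1))/|t_0|\) for
\(|x-x_0|\leq1\). Near the upper side, \eqref{eq:w} and \eqref{eq:Hwall} now
give
\[
 w_+/w_0=1-e^z+o(1).
\]
By the boundary Schauder estimates, this also holds in \(C^1\). The identity
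in \eqref{eq:side} yields \(f=(1+o(1))t_0^{-2}\) on the side at \(x=x_0\),
and likewise along the sides of \(\Sigma'\). By \eqref{eq:f}, \(f/w_0^2\) is
a subsolution. The same maximum principle gives \(\psi\leq1\).
\end{proof}

\subsection{The sharp slope}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The supremum defining \(p_*\) is finite, by Lemma~\ref{lem:regimes} and the
uniform bound \(\psi\leq C\).

\step{Step 1: the lower bound.}
Consider a sequence of domains and points with \(\Kop[u]<0\),
\(u\to-\infty\) and \(|Du|\to p<\infty\). By Theorem~\ref{thm:sector}, there
are sector solutions and points \(X=(x_0,y_0)\) with the same properties.
Translate the corresponding points of the graphs to the origin. By
Lemma~\ref{lem:uniform}, the graphs converge to a complete translating graph
with nonpositive Gauss curvature.

By the classification in \cite{HIMW}, every complete translating graph in
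\(\R^3\) either has positive Gauss curvature or is a grim reaper, possibly
tilted. Our limit is therefore of the second kind. Its axis is parallel to
the \(x\)-axis, because \(w\geq0\). If it is tilted, then
\(\Kop=v_{yy}v_x^2>0\) in the limit, a contradiction.

Hence it is not tilted. Since \(v_y\) vanishes only on the axis,
\eqref{eq:sequence} holds and \(|y_0|\to\arctan p\). By \eqref{eq:Klimit},
\((\psi-1)p^2\geq1\). Lemma~\ref{lem:regimes} now shows that the supremum
defining \(p_*\) is at least \(p^{-2}\). Thus
\(\liminf_{d\to\infty}p(d)\geq p_*\).

Sequences of this kind exist. By Theorem~\ref{thm:main}(i), the connected
set \(\{u<\min u+h_1\}\) can be nonconvex at any large depth. Then
\(\Kop[u]<0\) somewhere on its boundary, where \(|Du|\leq e^{h_1}\). So the
supremum is positive.

\step{Step 2: the upper bound.}
Let \(p>p_*\), and choose \(s_0\) with
\(-(Y^2)''(s_0)>4p^{-2}Y'(s_0)^2\). Put
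\[
 X_\lambda=\Bigl(\frac\pi{2\lambda}+\frac{\pi^{1/3}s_0}\ep,\ \arctan p\Bigr).
\]
As \(\lambda\to0\), Lemma~\ref{lem:axis} gives \eqref{eq:sequence}. By
Lemmas~\ref{lem:ode} and \ref{lem:regimes},
\(|Dv_\lambda(X_\lambda)|\to p\), and \(\Kop[v_\lambda](X_\lambda)<0\) for
small \(\lambda\). The value \(v_\lambda(X_\lambda)\) is continuous in
\(\lambda\) and tends to \(-\infty\). It therefore equals \(-d\), for a
suitable small \(\lambda\), whenever \(d\) is large.

The solutions on the triangles \(S_\lambda\cap\{x<R\}\) converge to
\(v_\lambda\) in \(C^2\) near \(X_\lambda\), and
\(Dv_\lambda(X_\lambda)\neq0\). For large \(R\) they take the value \(-d\)
at a nearby point where \(\Kop<0\). Hence
\(\limsup_{d\to\infty}p(d)\leq p\). Letting \(p\downarrow p_*\) completes
the proof.
\end{proof}

\end{document}
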